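\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof. }}{\hfill$\blacksquare$\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\WMCP}{\textsc{WMCP}}
\newcommand{\Refine}{\textsc{Refine}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\tw}{tw}

\title{Preventing Small $(s,t)$-Cuts with Augmenting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Weighted Min $(s,t)$-Cut Prevention} asks for a cheap edge set that meets every $(s,t)$-cut of capacity at most~$a$. Gr\"uttemeier, Komusiewicz, Morawietz, and Sommer proved that this problem is FPT for~$a$ by treewidth reduction and dynamic programming over a tree decomposition. We give a short proof whose only external ingredient is the max-flow min-cut theorem. The resulting algorithm is deterministic and runs in $2^{\Oh(a\log a)}\cdot|I|^{\Oh(1)}$ time on an instance~$I$.
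\end{abstract}

\section{Introduction}

Suppose that an attacker may delete edges of total capacity at most~$a$ from a network, and that a defender may first pay to make some edges undeletable. How much does it cost to keep two given vertices connected? Gr\"uttemeier et al.~\cite{GKMS21} formalized this question as follows, where $\mathbb{N}$ denotes the positive integers.

\begin{quote}
\textsc{Weighted Min $(s,t)$-Cut Prevention} (\WMCP)\\
\textbf{Input:} An undirected graph $G=(V,E)$ with distinct vertices $s$ and~$t$, costs $c\colon E\to\mathbb{N}$, capacities $\omega\colon E\to\mathbb{N}$, a defender budget~$d$, and an attacker budget~$a$.\\
\textbf{Question:} Does some $D\subseteq E$ with $c(D)\le d$ intersect all $(s,t)$-cuts of capacity at most~$a$?
\end{quote}

Their main algorithmic result is that \WMCP{} is fixed-parameter tractable (FPT) for the parameter~$a$ alone~\cite[Theorem~5]{GKMS21}. We reprove this theorem by elementary means.

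\paragraph{Related Work.}
The proof in~\cite{GKMS21} first contracts the edges that lie in no small minimal cut. It then bounds the treewidth of the remaining graph with the treewidth reduction theorem of Marx, O'Sullivan, and Razgon~\cite{MOR13}, in a form due to Gutin et al.~\cite{GJS17}. Finally, it computes a tree decomposition and fills a table indexed by functions on the partitions of a bag.

For unit capacities and costs, \WMCP{} is equivalent to \textsc{Minimum Shared Edges} with $a+1$ paths~\cite{HLMZ25}. Fluschnik et al.~\cite{FKNS19} solved that problem in time doubly exponential in~$a$, also by treewidth reduction. Assadi et al.~\cite{AENYZ14} solved the more general \textsc{Minimum Vulnerability} problem in polynomial time for each fixed number of paths. A preprint of Sheng and Gutin~\cite{SG22} announces a simple FPT algorithm for \textsc{Minimum Vulnerability} that is based on important cuts and is faster than the one in~\cite{FKNS19}. We have not checked its argument or compared it with ours in detail, so we claim no priority for our running time.

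Several ideas below have precedents. The description of cuts by the strong components of a residual graph is due to Picard and Queyranne~\cite{PQ80}. Recursing between consecutive minimum cuts, with boundary vertices as new terminals, is the idea behind treewidth reduction~\cite{MOR13} and also appears in flow-augmentation~\cite{KKPW24}. As we recall it, the algorithm of Assadi et al.~\cite{AENYZ14} finds a shortest path through small cuts labeled with flow values; Lemma~\ref{lem:chain} and our final step should be regarded as variants of that approach. We use none of these results as a black box.

\paragraph{Our Results.}
We show that a minimum-cost solution of an instance~$I$ of \WMCP{} can be computed in $2^{\Oh(a\log a)}\cdot|I|^{\Oh(1)}$ time, for arbitrary costs and capacities. Table~\ref{tab:overview} compares the ingredients with those of the two treewidth-based proofs.

\begin{table}[t]
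\caption{Proofs of fixed-parameter tractability for~$a$. Here, $\tw$ is the treewidth of the reduced graph, which is bounded by a function of~$a$.}
\label{tab:overview}
\smallskip
\begin{tabularx}{\textwidth}{l l X l}
\hline
 & Weights & Ingredients & Dependence on $a$\\
\hline
\cite{FKNS19} & unit & treewidth reduction, tree decompositions & doubly exponential\\
\cite{GKMS21} & arbitrary & treewidth reduction, tree decompositions & $a^{\tw^{\Oh(\tw)}}$\\
Thm.~\ref{thm:main} & arbitrary & maximum flows, one shortest path & $2^{\Oh(a\log a)}$\\
\hline
\end{tabularx}
\end{table}

The simplification comes from one observation. Treewidth reduction accounts for all small minimal cuts at once, so it must overlay all branches of its recursion in one decomposition. An optimal solution, however, is covered by \emph{nested} cuts, and nested cuts that pass through a region all separate the same two boundary vertices of that region. One augmenting path between these two vertices therefore makes progress on all of the cuts. The branches become alternatives that never have to be combined, and every cut that the algorithm records has capacity at most~$a$.

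\section{Preliminaries}

Let $I=(G,s,t,c,\omega,d,a)$ be an instance, let $|I|$ be its encoding length, and let $n:=|V|$. A \emph{solution} is an edge set that intersects all $(s,t)$-cuts of capacity at most~$a$. We may assume that $G$ is connected and $a\ge1$. Indeed, the empty set is a solution if $a<0$. For $a\ge0$, there is no solution if $s$ and $t$ lie in different components. Otherwise the other components can be discarded, and for $a=0$ the empty set is again a solution.

For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one endpoint in~$X$. Since capacities are positive integers, $|\delta(X)|\le\omega(\delta(X))$. A set $Y\subseteq V$ is \emph{critical} if $s\in Y$, $t\notin Y$, $\omega(\delta(Y))\le a$, and both $G[Y]$ and $G[V\setminus Y]$ are connected. A set $Y$ \emph{splits} a set~$R$ if $R\cap Y$ and $R\setminus Y$ are both nonempty. A \emph{chain} is a family of sets that is totally ordered by inclusion. The \emph{layers} of a chain $X_0\subsetneq\dots\subsetneq X_r$ \emph{from $X_0$ to $X_r$} are the sets $X_i\setminus X_{i-1}$.

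\subsection{Flows}

A \emph{pseudoflow}~$f$ assigns an integer $f(x,y)=-f(y,x)$ to each ordered pair of adjacent vertices. The net outflow of $X\subseteq V$ is
\[
\out_f(X):=\sum_{\{x,y\}\in E,\ x\in X,\ y\notin X} f(x,y)=\sum_{x\in X}\out_f(\{x\}).
\]
The edge $\{x,y\}$ \emph{carries} $|f(x,y)|$ units, and its \emph{overload} is $\max\{0,|f(x,y)|-\omega(\{x,y\})\}$. Let $D(f)$ be the set of \emph{overloaded} edges, that is, those with positive overload. Set $b(s):=a+1$, $b(t):=-(a+1)$, and $b(v):=0$ for all other vertices. We call $f$ a \emph{routing} if $\out_f(\{v\})=b(v)$ for all $v\in V$. Its \emph{cost} is $c(D(f))$.

The \emph{residual graph} $G_f$ is the directed graph on~$V$ that has the arc $(x,y)$ whenever $\{x,y\}\in E$ and $f(x,y)<\omega(\{x,y\})$. A set~$X$ is \emph{$f$-closed} if no arc of $G_f$ leaves it. In this case, each edge of $\delta(X)$ carries at least its capacity out of~$X$, so
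\begin{equation}\label{eq:closed}
\omega(\delta(X))\le\out_f(X).
\end{equation}
To \emph{push} along a directed path or cycle of $G_f$ means to raise $f(x,y)$ and lower $f(y,x)$ by one for each of its arcs $(x,y)$. As $f(x,y)<\omega(\{x,y\})$ beforehand, a push increases no overload. A push along a cycle changes no net outflow. A push along a $(u,v)$-path adds one to the net outflow of~$u$, subtracts one from that of~$v$, and leaves the other vertices unchanged.

\subsection{Basic Observations}

We use the max-flow min-cut theorem~\cite{FF56} in its integral form: if all capacities are nonnegative integers or infinite, then an integral $(s,t)$-flow of value $k\in\mathbb{N}$ exists if and only if every $(s,t)$-cut has capacity at least~$k$. If such a flow exists, it can be found in polynomial time.

\begin{fact}\label{fact:routing}
A set $D\subseteq E$ is a solution if and only if $D(f)\subseteq D$ for some routing~$f$.
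\end{fact}
\begin{proof}
Give the edges of $D$ infinite capacity. Then $D$ is a solution exactly if every $(s,t)$-cut has capacity at least $a+1$, that is, exactly if there is an integral $(s,t)$-flow of value $a+1$. Such flows are precisely the routings~$f$ with $D(f)\subseteq D$.
\end{proof}

\begin{fact}\label{fact:components}
Given a pseudoflow~$f$ and $f$-closed sets $X\subsetneq X'$, one can compute in polynomial time a chain of $f$-closed sets from $X$ to $X'$ whose layers are the strong components of $G_f[X'\setminus X]$.
\end{fact}
\begin{proof}
Add the strong components to $X$ one by one in reverse topological order. No arc leaves~$X$. An arc that starts in a component stays in~$X'$, so it ends in $X$, in the same component, or in a component added earlier.
\end{proof}

\section{Parameterization by the Attacker Budget}

By Fact~\ref{fact:routing}, our task is to find a routing of minimum cost. We first show that the overloaded edges of some optimal routing are covered by a chain of critical sets. Next, we compute a small family of cuts that can stand in for any such chain. An optimal routing then corresponds to a shortest path through this family.

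\begin{lemma}\label{lem:chain}
There are a minimum-cost routing~$f$ and a chain~$\cY$ of critical sets such that each edge of $D(f)$ lies in $\delta(Y)$ for some $Y\in\cY$ and carries at most $a+1$ units.
\end{lemma}
\begin{proof}
Routings exist because $G$ is connected. Among those of minimum cost, let $f$ have the smallest total overload. Apply Fact~\ref{fact:components} to $\emptyset\subsetneq V$, and let $\cY$ consist of those sets~$Y$ of the resulting chain for which $\delta(Y)$ contains an overloaded edge.

Consider an overloaded edge, say with $f(x,y)>\omega(\{x,y\})$. Then $(y,x)$ is an arc of $G_f$ and $(x,y)$ is not. If $x$ and $y$ were in the same layer, then $(y,x)$ would lie on a directed cycle of~$G_f$. Pushing along this cycle would decrease the overload of $\{x,y\}$ and increase no overload, contrary to the choice of~$f$. Hence, $\{x,y\}\in\delta(Y)$ for some $Y\in\cY$.

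Now let $Y\in\cY$. Each edge of $\delta(Y)$ carries at least its capacity out of~$Y$, and one carries more. Thus,
\[
0<\omega(\delta(Y))<\out_f(Y)=\sum_{v\in Y}b(v).
\]
This forces $s\in Y$, $t\notin Y$, and $\out_f(Y)=a+1$. Consequently, $\omega(\delta(Y))\le a$, and no edge of $\delta(Y)$ carries more than $a+1$ units. Each component $Z$ of $G[Y]$ satisfies $\emptyset\neq\delta(Z)\subseteq\delta(Y)$, so it has positive net outflow and contains~$s$. Likewise, each component of $G[V\setminus Y]$ has negative net outflow and contains~$t$. Therefore, $Y$ is critical.
\end{proof}

The next lemma is the core of the proof. It does not involve the costs.

\begin{lemma}\label{lem:family}
In $(2a)^{2a}\cdot|I|^{\Oh(1)}$ time, one can compute a family $\cF$ of at most $4(2a)^{2a}n$ vertex sets such that
\begin{enumerate}
\item $\omega(\delta(X))\le a$ for all $X\in\cF$, and
\item for every chain $\cY$ of critical sets, $\cF$ contains a chain from $\emptyset$ to $V$ in which no layer is split by a member of~$\cY$.
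\end{enumerate}
\end{lemma}
\begin{proof}
A vertex of a set $R\subseteq V$ is a \emph{portal} of~$R$ if it is $s$ or~$t$ or has a neighbor outside~$R$. We start with $\cF:=\emptyset$ and call the following procedure with $j=0$, the zero pseudoflow~$h$, $X=\emptyset$, and $X'=V$.

\medskip
\noindent $\Refine(j,h,X,X')$, where $R:=X'\setminus X$:
\begin{enumerate}
\item Add $X$ and $X'$ to $\cF$. If $j=a$, then return.
\item For each ordered pair $(u,v)$ of distinct portals of~$R$:
\begin{enumerate}
\item Obtain $h'$ from $h$ by pushing along one $(u,v)$-path of $G_h[R]$.
\item Apply Fact~\ref{fact:components} to $h'$ to obtain a chain $X=X_0\subsetneq\dots\subsetneq X_r=X'$.
\item Call $\Refine(j+1,h',X_{i-1},X_i)$ for $i=1,\dots,r$.
\end{enumerate}
\end{enumerate}

Every call satisfies the following invariant: \emph{$h$ results from the zero pseudoflow by $j$ pushes along paths and overloads no edge, the sets $X\subsetneq X'$ are $h$-closed, and $G_h[R]$ is strongly connected.} This holds for the first call because $G$ is connected and all capacities are positive. If it holds for some call, then the path in Step~2(a) exists. The push creates no overload and changes only edges inside~$R$, so $X$ and $X'$ are $h'$-closed. Thus, Fact~\ref{fact:components} applies and yields the invariant for the calls in Step~2(c).

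A push raises the net outflow of any set by at most one. Hence, by~\eqref{eq:closed}, every call satisfies
\begin{equation}\label{eq:small}
\omega(\delta(X))\le j\quad\text{and}\quad\omega(\delta(X'))\le j.
\end{equation}
This proves the first property. For the second, fix a chain $\cY$ of critical sets. It suffices to apply the following claim to the first call.

\begin{claim}
Consider a call in which $\out_h(Y)=j$ for each $Y\in\cY$ that splits~$R$. Then the final family $\cF$ contains a chain from $X$ to $X'$ in which no layer is split by a member of~$\cY$.
\end{claim}
\begin{claimproof}
We use downward induction on~$j$. If no member of $\cY$ splits~$R$, then the chain $X\subsetneq X'$ suffices. Otherwise, let $Y_{\min}$ and $Y_{\max}$ be the smallest and the largest member that split~$R$. Since $G_h[R]$ is strongly connected, some arc of $G_h$ leaves~$Y_{\min}$. Since no edge is overloaded, we get
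\[
j=\out_h(Y_{\min})<\omega(\delta(Y_{\min}))\le a.
\]
So this case cannot occur for $j=a$, and the call proceeds to Step~2.

Follow a path in $G[Y_{\min}]$ from a vertex of $R\cap Y_{\min}$ to~$s$. It either stays in~$R$ until it reaches~$s$, or it leaves $R$ from a portal. Either way, $R$ has a portal $u\in Y_{\min}$. In the same manner, a path in $G[V\setminus Y_{\max}]$ from $R\setminus Y_{\max}$ to~$t$ yields a portal $v\notin Y_{\max}$.

As $\cY$ is a chain, \emph{every} $Y\in\cY$ that splits $R$ contains $u$ and not~$v$. In the iteration for $(u,v)$, each such $Y$ therefore has $\out_{h'}(Y)=j+1$. A set that splits a layer $X_i\setminus X_{i-1}$ also splits~$R$, so all $r$ calls of this iteration satisfy the hypothesis of the claim. By induction, they provide chains from $X_{i-1}$ to $X_i$ for $i=1,\dots,r$, and we concatenate these.
\end{claimproof}

Finally, we count the calls. All edges leaving $R$ lie in $\delta(X)\cup\delta(X')$. By~\eqref{eq:small}, a call with $j<a$ thus has at most $2j+2\le2a$ portals. For each of the at most $4a^2$ pairs of portals, the layers passed to the recursive calls partition~$R$. Hence, the sum of $|R|$ over all calls at depth~$j$ is at most $(4a^2)^jn$. As $R$ is never empty, there are at most $\sum_{j=0}^a(4a^2)^jn\le2(2a)^{2a}n$ calls. Each adds at most two sets to $\cF$ and takes polynomial time apart from its recursive calls.
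\end{proof}

Together, the two lemmas give a chain in $\cF$ such that an optimal routing overloads no edge inside a layer. Once the flow on the boundary of a layer is known, its interior is therefore an ordinary flow problem without costs.

\begin{theorem}\label{thm:main}
A minimum-cost solution of an instance $I$ of \WMCP{} can be computed in $2^{\Oh(a\log a)}\cdot|I|^{\Oh(1)}$ time. In particular, \WMCP{} is FPT when parameterized by~$a$.
\end{theorem}
\begin{proof}
Compute the family $\cF$ of Lemma~\ref{lem:family}. A \emph{state} $(X,g)$ consists of a set $X\in\cF$ and an integer $g(x,y)$ with $|g(x,y)|\le a+1$ for each edge $\{x,y\}$ with $x\in X$ and $y\notin X$. A pseudoflow \emph{extends} the state if it agrees with these values. The sets $\emptyset$ and $V$ have one state each, which we also denote by $\emptyset$ and~$V$.

We build an acyclic directed graph $H$ on the states. It has an arc from $(X,g)$ to $(X',g')$ if $X\subsetneq X'$ and some pseudoflow~$p$, called a \emph{witness},
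\begin{itemize}
\item extends both states,
\item overloads no edge inside $R:=X'\setminus X$, and
\item satisfies $\out_p(\{v\})=b(v)$ for all $v\in R$.
\end{itemize}
The length of this arc is the total cost of the edges between $R$ and $V\setminus X'$ that are overloaded by the values~$g'$. We show that the distance from $\emptyset$ to $V$ in $H$ equals the minimum cost of a routing.

$(\ge)$ Consider a path from $\emptyset$ to $V$ in~$H$ with sets $X_0\subsetneq\dots\subsetneq X_r$ and witnesses $p_1,\dots,p_r$. An edge between layers $i$ and $\ell>i$ belongs to each of $\delta(X_i),\dots,\delta(X_{\ell-1})$. Consecutive witnesses extend a common state, so $p_i,\dots,p_\ell$ agree on this edge. Hence, there is a pseudoflow~$f$ that agrees, for every~$i$, with $p_i$ on all edges incident with layer~$i$. Then $f$ is a routing and overloads no edge inside a layer. An overloaded edge between layers $i$ and $\ell>i$ is paid for by the $i$th arc and by no other. Thus, the cost of $f$ equals the length of the path.

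$(\le)$ Take $f$ and $\cY$ from Lemma~\ref{lem:chain}, and let $X_0\subsetneq\dots\subsetneq X_r$ be the chain that Lemma~\ref{lem:family} provides for~$\cY$. No edge of $D(f)$ lies inside a layer, since some member of $\cY$ would split that layer. An edge $e\in\delta(X_i)$ carries at most $a+1$ units if it is overloaded and at most $\omega(e)\le a$ units otherwise. The restrictions of $f$ to the sets $\delta(X_i)$ therefore define states, and $f$ is a witness for any two consecutive ones. As above, the resulting path has length $c(D(f))$.

The algorithm computes a shortest path from $\emptyset$ to $V$ in~$H$, assembles the routing~$f$ from its witnesses, and returns $D(f)$. By Fact~\ref{fact:routing}, this is a minimum-cost solution, and $I$ is a yes-instance if and only if $c(D(f))\le d$.

For the running time, note that $|\delta(X)|\le a$ for all $X\in\cF$. So there are at most $|\cF|\cdot(2a+3)^a=2^{\Oh(a\log a)}\cdot n$ states. To test a pair of states for an arc, we check that $X\subsetneq X'$ and that $g$ and $g'$ agree on $\delta(X)\cap\delta(X')$. The two states then fix the flow on all edges leaving~$R$. What remains is to find an integral flow in $G[R]$ that respects the capacities and has a prescribed net outflow at each vertex. This takes one maximum-flow computation. Costs are only added and compared, so $H$ and the shortest path are computed within the stated time.
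\end{proof}

\end{document}
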